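\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{fact}{\topsep}{\topsep}{}{}{\bfseries}{}{.5em}{\thmnumber{#2}}
\theoremstyle{fact}
\newtheorem{fakt}[theorem]{}

\newcommand{\THS}{\ensuremath{\mathsf{THS}}}
\newcommand{\THSZ}{\ensuremath{\mathsf{THS}_0}}
\newcommand{\TFS}{\ensuremath{\mathsf{TFS}}}
\newcommand{\ZCm}{\ensuremath{\mathsf{ZC}^{-}}}
\newcommand{\ZFfin}{\ensuremath{\mathsf{ZF}^{\mathrm{fin}}}}
\newcommand{\ax}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\snat}{\mathbb{SN}}
\newcommand{\emp}{\varnothing}
\newcommand{\sub}{\subseteq}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dom}{\operatorname{\mathsf{dom}}}
\newcommand{\ran}{\operatorname{\mathsf{ran}}}
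\newcommand{\restr}{\upharpoonright}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\defterm}[1]{\underline{\textsl{#1}}}

\title{Zermelo Universes in the Theory of Hyperfinite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simple proof of the theorem of Andreev and Gordon that in the Theory
of Hyperfinite Sets \THS{} every thin class is represented in a Zermelo
universe. The universe is built one rank at a time, without elementary
submodels and without choosing representatives.
\end{abstract}

\section*{Introduction}

A nonstandard universe of finite sets has room for a great deal of infinite
mathematics. C.~W.~Henson, M.~Kaufmann and H.~J.~Keisler \cite{HKK} showed that
saturation principles raise nonstandard arithmetic to the strength of second
order arithmetic. J.-P.~Ressayre found models of $\mathsf{ZF}$ among the
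substructures of the hereditarily finite sets of any nonstandard model of
arithmetic, and J.~D.~Hamkins showed that all countable models occur there
(see \cite{Ham} for both results).

The Theory of Hyperfinite Sets \THS{} of P.~V.~Andreev and E.~I.~Gordon
\cite{AG} makes this phenomenon a foundation for mathematics. As in the
Alternative Set Theory of P.~Vop\v enka \cite{Vop}, all its sets are formally
finite, but a set may have subclasses that are not sets. The part of the usual
infinite sets is played by \emph{thin} classes. The central result
\cite[Theorem 3.1]{AG} places any thin class in a \emph{Zermelo universe}: a
thin class which, under the true membership relation, satisfies Zermelo set
theory with choice and represents all subclasses of its elements. It is through
this theorem that classical mathematics is transferred to \THS.

The only earlier proof known to us is the one outlined in \cite{AG}. It uses a
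truth predicate for the universe of sets to extend the given class to a thin
elementary submodel. Then it repeatedly chooses one representative for each
subclass of the current stage, requiring that no new element belong to an old
one. How to meet this requirement is left to the reader.

In this paper we keep the plan of iterating a power set step by dependent
choices, and replace its three ingredients by elementary ones.
\begin{enumerate}
\item In place of an elementary submodel we take the closure under two binary
operations. Formulas and truth play no part in the construction.
\item Representatives need not be chosen. After intersection with one suitable
set, all the codes of a given subclass become equal.
\item Each step adds sets of a single rank, higher than all the old ones. So a
new element cannot belong to an old one, and Zermelo's axioms are checked just
as they are for $V_{\omega+\omega}$.
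\end{enumerate}
As a by-product, the axiom \ax{Choice} of \THS{} is needed only to verify the
axiom of choice in the resulting universe.

No proposition of \cite{AG} is assumed. We take for granted only the elementary
theory of hereditarily finite sets, recalled in~\ref{zffin}. References to
\cite{AG} are to the arXiv version.

\section{Axioms}

\begin{fakt}
We recall the axioms from \cite[\S1]{AG}. The language has the single symbol
$\in$. Capital letters denote classes. Small letters denote \defterm{sets},
that is, members of classes. A \defterm{set formula} has only set variables; set
parameters are allowed. We write $Y[I]$ for the image of a class $I$ under a
relation $Y$, and $Y_i$ for $Y[\{i\}]$.
\end{fakt}

\begin{fakt}
A set is \defterm{small} if all its subclasses are sets. A class is
\defterm{thin} if all its sub\emph{sets} are small. The least class that contains
$\emp$ and is closed under $k\mapsto k+1=k\cup\{k\}$ is denoted by $\snat$.
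\end{fakt}

\begin{fakt}
The axioms we use are the following.
\begin{description}
\item[Ext] Classes with the same members are equal.
\item[Class] $\{y:\Phi(y)\}$ is a class, for any formula $\Phi$ with any
parameters.
\item[Set] $\emp$ is a set, and $x\cup\{y\}$ is a set for all $x,y$.
\item[Ind] If a set formula holds of $\emp$, and holds of $x\cup\{y\}$ whenever
it holds of $x$ and of $y$, then it holds of all sets.
\item[Thin] Every thin class is a subclass of a set.
\item[Comp] If $U$ is thin and $u\sub\bigcup U$, then $u\sub\bigcup t$ for some
set $t\sub U$.
\item[Exp] For every thin $S$ there is a thin $P$ such that
$\forall y\,\exists p\in P\ (y\cap S=p\cap S)$.
\item[Choice] Every relation with thin domain includes a function with the same
domain.
\item[DC] For any formula $\Phi$: if $\forall A\,\exists B\ \Phi(A,B)$, then for
every $A$ there is $Y$ such that $Y_0=A$ and $\Phi(Y_k,Y_{k+1})$ for all
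$k\in\snat$.
\end{description}
The first four form the theory \TFS, and $\THSZ=\TFS+\ax{Thin}+\ax{Comp}$. The
theory \THS{} consists of all nine and a transfer scheme, which we do not need.
By \ax{Class}, induction over $\snat$ is available for arbitrary formulas.
\end{fakt}

\begin{fakt}\label{zffin}
The sets satisfy \ZFfin, that is, $\mathsf{ZF}$ with the axiom of infinity
negated and with $\in$-induction, all schemes being taken for set formulas
(\cite[Chapter I]{Vop}, \cite{Soch}; see also \cite{HH}). So we may reason about
sets as about ordinary hereditarily finite sets. In particular, every set can be
enumerated by a natural number, and a nonempty set of natural numbers has a
least and a greatest element. Every set belongs to one of the sets $V_n$, where
$V_0=\emp$ and $V_{n+1}=\cP(V_n)$. Elements and subsets of a member of $V_n$ are
again members of $V_n$.

Ackermann's bijection between sets and natural numbers is given by a set formula
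\cite{KW}. For $a\neq\emp$ let $\varepsilon(a)$ be the element of $a$ with the
least number.
\end{fakt}

\section{Basic facts on thin classes}

The goal of this section is Proposition~\ref{codes}. The statements before it
are variants of facts from \cite[\S2]{AG}, and we derive them directly from the
axioms.

\begin{fakt}\label{small}
The empty set, singletons and subsets of small sets are small, and subclasses of
thin classes are thin. If $a$ and $b$ are small then so is $a\cup b$, since any
$C\sub a\cup b$ equals $(C\cap a)\cup(C\cap b)$. The image of a small set $a$
under a set function is small, since each of its subclasses is the image of a
subclass of $a$.

By induction all members of $\snat$ are small. A nonempty subset of $\snat$ has
a greatest element $k$ and so is included in $k+1$. Hence $\snat$ is thin.
Having no greatest element, $\snat$ is not a set.
\end{fakt}

\begin{proposition}[\TFS]\label{induction}
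Let $a$ be small. Suppose that $\emp\in K$, and that $x\cup\{b\}\in K$ for all
$x\in K$ and $b\in a$. Then $a\in K$.
\end{proposition}
\begin{proof}
Enumerate $a=\{b_0,\dots,b_{m-1}\}$ without repetitions and put
$a_i=\{b_j:j<i\}$. The subclass $\{b_i:a_{i+1}\notin K\}$ of $a$ is a set. If
$a\notin K$, this set is nonempty and has an element $b_i$ of least index. Then
$a_i\in K$ and $a_i\cup\{b_i\}\notin K$, a contradiction.
\end{proof}

\begin{proposition}[\THSZ]\label{compact}
Let $I$ be thin and $\varphi$ be a set formula. If
$\forall y\in u\ \exists i\in I\ \varphi(i,y)$, then
$\forall y\in u\ \exists i\in j\ \varphi(i,y)$ for some set $j\sub I$.
\end{proposition}
\begin{proof}
Put $u_i=\{y\in u:\varphi(i,y)\}\cup\{\pair{u,i}\}$ and $U=\{u_i:i\in I\}$.
Since $\pair{u,i}\notin u$, a set formula recovers $i$ from $u_i$. So every
subset of $U$ has the form $\{u_i:i\in j\}$ for a set $j\sub I$, and is small
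by~\ref{small}. Thus $U$ is thin, and it remains to apply \ax{Comp}.
\end{proof}

\begin{proposition}[\THSZ]\label{unions}
If $I$ is thin and $Y_i$ is thin for each $i\in I$, then $Y\restr I$ and $Y[I]$
are thin. In particular, thinness is preserved by products and unions of two
classes, by unions indexed by $\snat$, and by images under arbitrary class
functions.
\end{proposition}
\begin{proof}
Let $j\sub Y\restr I$ be a set. Then $\dom j$ is small, and so is every
$j\restr\{i\}$, being an image of the small set $j[\{i\}]$. Apply
Proposition~\ref{induction} to $a=\dom j$ and
$K=\{x: j\restr x\text{ is small}\}$. We get that $j$ is small. Thus $Y\restr I$
is thin.

Let $u\sub Y[I]$ be a set. Proposition~\ref{compact}, with $Y\restr I$ as the
index class, gives a set $j\sub Y\restr I$ such that $u\sub\ran j$. So $u$ is
small.
\end{proof}

The next proposition is a familiar consequence of saturation. The covering
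argument is adapted from \cite[Proposition 2.7]{AG}.

\begin{proposition}[\THSZ]\label{separate}
Let $C$ and $D$ be thin, and let no member of $D$ meet $C$. Then there is a set
$y\supseteq C$ that meets no member of $D$.
\end{proposition}
\begin{proof}
Take a set $s\supseteq C$ and put $I=(\{0\}\times C)\cup(\{1\}\times D)$. This
class is thin. Say that $\pair{0,c}$ excludes $y$ if $c\notin y$, and that
$\pair{1,d}$ excludes $y$ if $d\cap y\neq\emp$. If the conclusion fails, each
$y\in\cP(s)$ is excluded by a member of $I$. By Proposition~\ref{compact} the
members of one set $j\sub I$ suffice. But none of them excludes the set
$y=j[\{0\}]\sub C$.
\end{proof}

\begin{fakt}
The class $a\cap S$ is called the \defterm{trace} of $a$ on $S$. A class $S$ is
\defterm{extensional} if distinct members of $S$ have distinct traces on $S$.
\end{fakt}

\begin{proposition}[$\THSZ+\ax{Exp}$]\label{codes}
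For every thin class $S$ there is a thin class $Q$ such that each subclass of
$S$ is the trace on $S$ of exactly one member of $Q$.
\end{proposition}
\begin{proof}
Take $P$ from \ax{Exp}. Every $C\sub S$ is the trace of a set, by
Proposition~\ref{separate} with $D=\{\{b\}:b\in S\setminus C\}$. Hence it is the
trace of a member of $P$.

Now consider the class of symmetric differences
\[
  \{\,p\sd p' : p,p'\in P,\ p\cap S=p'\cap S\,\}.
\]
It is thin by Proposition~\ref{unions}, and none of its members meets $S$. By
Proposition~\ref{separate} there is a set $y\supseteq S$ that meets none of them.
Thus, for $p,p'\in P$,
\[
  p\cap S=p'\cap S\ \longrightarrow\ p\cap y=p'\cap y .
\]
Since $p\cap y$ and $p$ have the same trace on $S$, the thin class
$Q=\{p\cap y:p\in P\}$ is as required.
\end{proof}

\begin{remark}
Intersecting with a single hyperfinite set is a customary device of nonstandard
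measure theory (see \cite{Hen}). Here it takes the place of \ax{Choice}, which is
invoked in \cite[\S\S2--3]{AG} to make codes unique.
\end{remark}

\section{Levels and Zermelo universes}

Let \ZCm{} be Zermelo set theory with choice and without regularity. Its axioms
are extensionality, empty set, pairing, union, power set, separation, infinity
and choice. We prove the following theorem of Andreev and Gordon
\cite[Theorem 3.1]{AG}.

\begin{theorem}[\THS]\label{main}
Every thin class $X$ admits a thin class $Z$ with these properties:
\begin{enumerate}
\item[(1)] $X=x\cap Z$ for some $x\in Z$;
\item[(2)] if $x\in Z$, then every class $C\sub x\cap Z$ equals $q\cap Z$ for
some $q\in Z$;
\item[(3)] every set $x\sub Z$ belongs to $Z$;
\item[(4)] $\pair{Z,\in}$ satisfies all axioms of \ZCm.
\end{enumerate}
\end{theorem}

\begin{fakt}\label{truth}
A class with properties (2)--(4) is a \defterm{Zermelo universe}. As in
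\cite{AG}, condition (4) is a single statement about all coded axioms of small
length. Satisfaction in $Z$ has its usual meaning: by induction on $k\in\snat$,
Tarski's clauses determine a unique class of true sentences with parameters from
$Z$ and at most $k$ connectives and quantifiers, and \ax{Class} gives the union
of these classes. We need this notion only to state (4) and to know that
$\{b\in Z: Z\models\theta(b)\}$ is a class.
\end{fakt}

\begin{fakt}
Let $n$ be a natural number that is not small. An \defterm{$n$-level} is a thin
extensional class $S\sub V_n$ such that
\begin{equation}\label{closed}
  \forall x\in V_n\ (\,x\sub S\ \longrightarrow\ x\in S\,). \tag{L}
\end{equation}
\end{fakt}

\begin{proposition}[$\THSZ+\ax{DC}$]\label{base}
Every thin class $X$ is included, for some $n$, in an $n$-level that is closed
under the operation $a\cup\{b\}$.
\end{proposition}
\begin{proof}
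Using \ax{DC}, put $X_0=X\cup\{\emp\}$,
\[
  X_{k+1}=X_k\cup\{a\cup\{b\}:a,b\in X_k\}
             \cup\{\varepsilon(a\sd b):a,b\in X_k,\ a\neq b\},
\]
and $S=\bigcup_{k\in\snat}X_k$. By Proposition~\ref{unions} and induction, every
$X_k$ is thin, and so is $S$. Closure under the second operation makes $S$
extensional. Closure under the first gives $\snat\sub S$ and, by
Proposition~\ref{induction} with $K=S$, shows that every subset of $S$ belongs
to $S$. By \ax{Thin}, $S\sub V_n$ for some $n$. Then $\snat\sub n$, so $n$ is
not small.
\end{proof}

To pass to the next level we mark new codes with an extra element, which fixes
their rank and does not change their trace. (Extra elements are used in a
related way in \cite[Lemma 11]{Ham}, to keep sets distinct.)

\begin{proposition}[$\THSZ+\ax{Exp}$]\label{step}
For every $n$-level $S$ there is an $(n+1)$-level $S'$ such that $S'\cap V_n=S$
and every subclass of $S$ is the trace on $S$ of a member of $S'$.
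\end{proposition}
\begin{proof}
The set $V_n\setminus V_{n-1}$ has at least $n$ elements, as $n\ge4$. So it is
not small, and it has an element $e\notin S$. Take $Q$ from
Proposition~\ref{codes}. For $q\in Q$ with trace $C=q\cap S$ put
\[
  q^*=\begin{cases}
    C & \text{if $C$ is a set;}\\
    a & \text{if $C$ is not a set and $C=a\cap S$ with $a\in S$;}\\
    (q\cap V_n)\cup\{e\} & \text{otherwise.}
  \end{cases}
\]
In the second case $a$ is unique, since $S$ is extensional. The class
$S'=\{q^*:q\in Q\}$ is thin by Proposition~\ref{unions}. In all three cases
$q^*\sub V_n$ and $q^*\cap S=C$. Hence $S'\sub V_{n+1}$, and each subclass of $S$
is the trace on $S$ of exactly one member of $S'$.

We check that $S\sub S'$. Let $a\in S$, and let $q\in Q$ have the trace
$C=a\cap S$. If $C$ is not a set, then $q^*=a$. If $C$ is a set, then
$C\sub a\in V_n$ gives $C\in V_n$, so $C\in S$ by \eqref{closed}. As $a$ and $C$
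have the same trace, $a=C=q^*$.

Conversely, suppose $q^*\in V_n$. The third case is impossible because
$e\notin V_{n-1}$. So $q^*\in S$, by \eqref{closed} in the first case and by
definition in the second. Thus $S'\cap V_n=S$.

The class $S'$ is extensional, since its members already have distinct traces on
$S\sub S'$. Finally, if $x\in V_{n+1}$ and $x\sub S'$, then
$x\sub S'\cap V_n=S$, and $x\in S'$ by the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take an $n$-level $S_0\supseteq X$ from Proposition~\ref{base}. By \ax{DC} there
are $(n+k)$-levels $S_k$, $k\in\snat$, each related to the preceding one as in
Proposition~\ref{step}. (To apply \ax{DC}, code an $m$-level $S$ together with
its index by the class $\{m\}\times S$; note that $\emp\in S$.) Put
\[
  Z=\bigcup_{k\in\snat}S_k .
\]
This class is thin by Proposition~\ref{unions}. Induction on $l\in\snat$ gives
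$S_l\cap V_{n+k}=S_k$ for $k\le l$, so that
\[
  Z\cap V_{n+k}=S_k .
\]
Every $a\in S_{k+1}$ is a subset of $V_{n+k}$. Therefore
\begin{equation}\label{trace}
  a\cap Z=a\cap S_k\quad\text{for all }a\in S_{k+1},
  \text{ and in particular for all }a\in S_k. \tag{$*$}
\end{equation}

From now on traces are taken on $Z$. Call a class \emph{bounded} if it is
included in some $S_k$. Then
\begin{quote}
\emph{the traces of members of $Z$ are exactly the bounded classes, and distinct
members of $Z$ have distinct traces.}
\end{quote}
Indeed, traces of members are bounded by \eqref{trace}. By \eqref{trace} and
Proposition~\ref{step}, every subclass of $S_k$ is the trace of a member of
$S_{k+1}$. Any two members of $Z$ lie in a common $S_k$, which is extensional.

This proves (1) and (2). To prove (3), let $x\sub Z$ be a nonempty set (we know
that $\emp\in S_0$). An element of $x$ of greatest rank lies in some $S_k$. Then
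$x\sub Z\cap V_{n+k}=S_k$, and $x\in S_{k+1}$ by \eqref{closed}.

It remains to prove (4). Extensionality has been established. Each of the other
axioms asks for a member of $Z$ with a suitable trace, so it is enough to exhibit
a bounded class. Let $a,a'\in S_k$.

\textsf{Empty set, pairing, separation.} The classes $\emp$, $\{a,a'\}$ and
$\{b\in a\cap Z: Z\models\theta(b)\}$ are included in $S_k$.

\textsf{Union.} The class $\{c\in Z:\exists b\in a\cap Z\ (c\in b)\}$ is included
in $S_k$, by two applications of \eqref{trace}.

\textsf{Power set.} Suppose $b\in Z$ and $b\cap Z\sub a\cap Z$. Then
$b\cap Z\sub S_k$, so $b$ has the same trace as a member of $S_{k+1}$ and is equal
to it. Thus the class of all such $b$ is included in $S_{k+1}$.

\textsf{Infinity.} Take the class $S_0$. It contains $\emp$. For $b,c\in S_0$ it
contains $b\cup\{c\}$, whose trace is $(b\cap Z)\cup\{c\}$. So, in the sense of
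$Z$, it is closed under both $b\mapsto b\cup\{b\}$ and $b\mapsto\{b\}$.

\textsf{Choice.} Suppose the members of $a\cap Z$ have nonempty pairwise disjoint
traces. The relation $\{\pair{b,c}: b\in a\cap Z,\ c\in b\cap Z\}$ has the thin
domain $a\cap Z$. By \ax{Choice} it includes a function $F$ with the same domain.
The class $\ran F$ is included in $S_k$ and meets each of these traces in exactly
one point.
\end{proof}

The axiom \ax{Choice} was used only in the last paragraph. This gives the
following corollary.

\begin{corollary}[$\THSZ+\ax{Exp}+\ax{DC}$]
For every thin class $X$ there is a thin class $Z$ that has properties (1)--(3)
and satisfies all axioms of \ZCm{} other than the axiom of choice.
\end{corollary}

\begin{remark}
Some invariant, such as being a level, has to be carried through the recursion.
The outline in \cite{AG} asks only that
\begin{enumerate}
\item[(a)] every subclass of $S_k$ be the trace on $S_k$ of exactly one member of
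$S_{k+1}$, every subset of $S_k$ being represented by itself;
\item[(b)] no member of $S_{k+1}\setminus S_k$ belong to a member of $S_k$.
\end{enumerate}
One step may satisfy these conditions and leave no way to take the next. Let
$S_0$ be a thin elementary submodel of the universe of sets. Like the class in
Proposition~\ref{base}, it is an $n$-level for some $n$. Construct $S_1$ as in
Proposition~\ref{step}. Its members $p$ and $q$ with traces $S_0$ and
$S_0\setminus\{\emp\}$ on $S_0$ arise from the third case. Replacing $q$ by
$q\cup\{\{p\}\}$ preserves (a) and (b) for $k=0$. For $k=1$, however, (a) now
demands the new element $\{p\}$, and (b) forbids it. Adding one rank at a time
removes this difficulty.
\end{remark}

\end{document}
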